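\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\ts}{\theta_{\mathrm s}}
\newcommand{\A}{\mathbf A}
\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sl}{\mathcal S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\he}{\tfrac\eta2}

\begin{document}

\begin{center}
\textbf{\Large The open XYZ spin 1/2 chain: complete $TQ$-equations\\ and scalar products for arbitrary boundary fields}

\bigskip
Claude. Autonomous unpublished manuscript
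\end{center}

\begin{abstract}
We study the open XYZ chain with six arbitrary boundary parameters. We show that its separate states are obtained from one reference state by applying a determinant of commuting transfer matrices. This gives their scalar products with every eigenstate, in a form which is regular in the homogeneous limit. We describe the whole spectrum by a single even elliptic $Q$-function, and turn these scalar products into Slavnov and Gaudin determinants. For generic parameters the spectrum is simple and the Gaudin determinant is nonzero, also for the homogeneous chain. When the boundary fields are related by a constraint we recover the formula of Niccoli and Terras, and we prove the conjecture that two homogeneous $TQ$-equations then give all the eigenvalues.
\end{abstract}

\tableofcontents

\section{Introduction}

This article deals with the open XYZ spin 1/2 chain in the framework of Separation of Variables (SoV). Our goal is a determinant formula for the scalar product of any eigenstate with a separate state, with no relation imposed between the two boundary fields.

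Formulas of this kind go back to Slavnov \cite{Sla89} and are a basic tool for computing correlation functions. For open chains with non-parallel fields, they were derived by SoV in the XXX and XXZ cases \cite{KMNT17,KMNT18}, and by the modified algebraic Bethe Ansatz for the XXZ chain with general boundaries \cite{BPS21}. The recent results on overlaps \cite{NT26} and on boundary one-point functions \cite{BBR26} also concern the XXZ chain.

For the XYZ chain, the closest result is Theorem~4.1 of Niccoli and Terras \cite{NT24}, whose work was continued in \cite{NT25}. It has three restrictions. The boundary parameters must satisfy a constraint, the eigenstate must come from a solution $Q$ of a homogeneous $TQ$-equation, and the separate state must have the same degree as $Q$. Under the constraint, two such equations are expected to give the whole spectrum. This was conjectured from numerical data by Nepomechie and Ravanini \cite{NR} for XXZ and by Yang and Zhang \cite{YZ06} for XYZ, and it is still quoted as a conjecture in \cite{NT25}. The related splitting into two invariant subspaces was studied in \cite{BK07,ZKP22}. Without the constraint, the inhomogeneous $TQ$-equation of \cite{CYSW13} involves two non-even $Q$-functions, and we know of no Slavnov formula.

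We remove the three restrictions and prove the conjecture. The main idea is to multiply the coefficient of the Baxter operator by one ratio of theta functions, which restores its quasi-periodicity for all boundary parameters. Several other ingredients have antecedents. A matrix of the type \eqref{S-explicit} defines the linear system of Belliard and Slavnov \cite{BS19}. Linear forms annihilating the image of the Baxter operator are the basis of functional SoV \cite{CGL19,BBR26}. Solving an inhomogeneous $TQ$-equation by interpolation follows \cite{KMN14}.

Section~\ref{sec-model} recalls the model, and section~\ref{sec-TQ} describes its spectrum. The results on scalar products are stated in section~\ref{sec-main}, and the remaining proofs are in section~\ref{sec-proofs}. The appendix uses the trigonometric limit to treat the homogeneous chain.

\section{The transfer matrix of the open XYZ chain}\label{sec-model}

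We use the conventions of \cite{NT24}. Let $\Im\omega>0$ and $\Lambda=\pi\mathbb Z+\pi\omega\mathbb Z$, and write $\theta_j(\lambda)=\theta_j(\lambda|\omega)$, $\vartheta_j(\lambda)=\theta_j(\lambda|2\omega)$, $\theta=\theta_1$ and $\ts(\lambda,\mu)=\theta(\lambda-\mu)\theta(\lambda+\mu)$. We denote by $\PP_m$ the space of even entire functions such that
\[
f(\lambda+\pi)=f(\lambda),\qquad f(\lambda+\pi\omega)=(-e^{-2i\lambda-i\pi\omega})^{2m}f(\lambda).
\]
It has dimension $m+1$, and its elements are the multiples of the products $\prod_{j=1}^m\ts(\lambda,p_j)$. For any basis $\{e_j\}$ of $\PP_{m-1}$, $\det[e_j(x_i)]$ is a nonzero constant times $V(\mathbf x)=\prod_{i<j}\ts(x_j,x_i)$ \cite[Lemma 4.1]{NT24}.

The crossing parameter satisfies $2\eta\notin\Lambda$. The eight-vertex matrix $R(\lambda)$ has rows $(\mathrm a,0,0,\mathrm d)$, $(0,\mathrm b,\mathrm c,0)$, $(0,\mathrm c,\mathrm b,0)$, $(\mathrm d,0,0,\mathrm a)$, where, with $\rho=2/(\theta_2(0)\vartheta_4(0))$,
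\begin{align*}
\mathrm a&=\rho\,\vartheta_4(\eta)\vartheta_1(\lambda+\eta)\vartheta_4(\lambda),&
\mathrm b&=\rho\,\vartheta_4(\eta)\vartheta_4(\lambda+\eta)\vartheta_1(\lambda),\\
\mathrm c&=\rho\,\vartheta_1(\eta)\vartheta_4(\lambda+\eta)\vartheta_4(\lambda),&
\mathrm d&=\rho\,\vartheta_1(\eta)\vartheta_1(\lambda+\eta)\vartheta_1(\lambda).
\end{align*}
Each boundary carries three parameters $\alpha^\pm_\ell\notin\Lambda$ and a matrix
\[
K^\pm(\lambda)=\frac{\theta(2\lambda)}{2\theta(\lambda)}\Big[1+c_4^\pm\frac{\theta(\lambda)}{\theta_4(\lambda)}\sigma^x-ic_3^\pm\frac{\theta(\lambda)}{\theta_3(\lambda)}\sigma^y+c_2^\pm\frac{\theta(\lambda)}{\theta_2(\lambda)}\sigma^z\Big],
\]
with $c_j^\pm=\prod_\ell\theta_j(\alpha_\ell^\pm)/\theta(\alpha_\ell^\pm)$. Its determinant is $\prod_\ell\ts(\alpha^\pm_\ell,\lambda)/\theta^2(\alpha^\pm_\ell)$. For $N\ge1$ sites with inhomogeneities $\xi_n$, the transfer matrices \cite{Skl88}
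\begin{multline*}
\T(\lambda)=\tr_0\big[K_0^+(\lambda+\he)\,R_{01}(\lambda-\xi_1-\he)\cdots R_{0N}(\lambda-\xi_N-\he)\\
\times K_0^-(\lambda-\he)\,R_{0N}(\lambda+\xi_N-\he)\cdots R_{01}(\lambda+\xi_1-\he)\big]
\end{multline*}
generate a commutative algebra $\mathcal A$ of operators on $\mathcal H=(\mathbb C^2)^{\otimes N}$. At $\xi=0$ they produce the XYZ Hamiltonian with boundary fields.

Let $\boldsymbol a=(a_1,\dots,a_6)$ list the six boundary parameters in any order, with an \emph{odd} number of their signs reversed. We set $\xi_n^{(h)}=\xi_n+\he-h\eta$ for $h=0,1$, and
\begin{align*}
&X(\lambda)=\prod_{n=1}^N\ts(\lambda,\xi_n),\qquad
\mathsf c(\lambda)=\frac{\theta(2\lambda+\eta)}{\theta(2\lambda)}X(\lambda+\he),\qquad
g(u)=\prod_{i=1}^6\frac{\theta(a_i+u)}{\theta(a_i)},\\
&b_k=\tfrac12\Big(\sum_ia_i+(N-1)\eta\Big)-k\eta,\qquad r_k=b_k+\he,\\
&\Delta(u)=\mathsf c(\he+u)\,\mathsf c(\he-u)\,g(u)\,g(-u).
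\end{align*}
The half-periods $(\omega_0,\dots,\omega_3)=(0,\frac\pi2,\frac{\pi\omega}2,\frac{\pi+\pi\omega}2)$ are given labels $(\nu_j)=(0,0,1,1)$ and $(s_j)=(1,-1,-1,-1)$. In this notation, Proposition~3.1 of \cite{NT24} reads as follows.

\begin{prop}\label{prop-T}
The entries of $\T$ belong to $\PP_{N+3}$, and
\begin{align}
&\T(\omega_j+\he)=s_j\,e^{2i\nu_j(b_0-\eta)}\,\frac{\theta(2\eta)}{\theta(\eta)}\,g(\omega_j)\,X(\omega_j+\eta),\qquad 0\le j\le3,\label{special}\\
&\T(\xi_n^{(0)})\,\T(\xi_n^{(1)})=\Delta(\xi_n),\qquad 1\le n\le N.\label{qdet}
\end{align}
\end{prop}

Let $\fT$ be the set of functions in $\PP_{N+3}$ taking the values \eqref{special}. It is an affine space with direction $\ts(2\lambda,\eta)\PP_{N-1}$, and it contains every eigenvalue of $\T$.

Eigenvalues depend continuously on the parameters. First, a limit of eigenvalues is an eigenvalue, by compactness of the unit sphere. Second, every eigenvalue at a given point is a limit of eigenvalues at neighbouring points. To see this, take a linear combination of transfer matrices which separates the eigenvalues at that point. Its spectrum is continuous, and each of its eigenspaces contains a common eigenvector.

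We call $\xi$ \emph{regular} if the $4N$ points $\pm\xi_n^{(h)}$ are distinct modulo $\Lambda$, if $\ts(2\xi_n,2\eta)g(\xi_n)g(-\xi_n)\ne0$ for all $n$, and if $X(b_k)\neq0$ for the finitely many $k$ in use. Regular points are dense. \emph{Generic} means outside a proper analytic subset of the parameter space under consideration, $\omega$ and $\eta$ included.

\section{Description of the spectrum by $TQ$-equations}\label{sec-TQ}

\subsection{The Baxter operator}

For $k\ge0$ we define
\begin{equation}\label{def-A}
g_k(u)=g(u)\,\frac{\theta(b_k-u)}{\theta(b_k+u)},\qquad \A_k(\lambda)=\mathsf c(\lambda)\,g_k(\lambda-\he).
\end{equation}
Then $\A_k(\he+u)\A_k(\he-u)=\Delta(u)$, which is the only condition that SoV imposes on this coefficient. Consecutive coefficients are related by
\begin{align}
\A_K(\lambda)\,\ts(\lambda-\eta,r_K)&=\A_{K-1}(\lambda)\,\ts(\lambda,r_K)\notag\\
&=\mathsf c(\lambda)\,g(\lambda-\he)\,\theta(r_K-\lambda)\,\theta(\lambda-r_{K-1}).\label{shift}
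\end{align}
For $\tau\in\fT$ and $f\in\PP_k$, let
\[
L_kf(\lambda)=\frac{\tau(\lambda)f(\lambda)-\A_k(\lambda)f(\lambda-\eta)-\A_k(-\lambda)f(\lambda+\eta)}{\ts(2\lambda,\eta)} .
\]
By \eqref{shift}, for $f\in\PP_{K-1}$ we may define
\begin{equation}\label{def-D}
D_Kf=L_K\big(\ts(\cdot,r_K)f\big)=\ts(\cdot,r_K)\,L_{K-1}f .
\end{equation}
We write $D_K[\tau]$ when needed. The function $\tau$ may be replaced by $\T$, and the coefficients then lie in $\mathcal A$.

\begin{lemma}\label{lem-D}
$D_K$ maps $\PP_{K-1}$ into $\PP_{N+K-1}$, and
\begin{equation}\label{D-r}
D_Kf(r_K)=g(-b_{K-1})\,X(b_K)\,f(r_{K-1}).
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $\boldsymbol a$ generic. Let $k=K-1$. Under $\lambda\to\lambda+\pi\omega$, the $\pi$-periodic function $\A_k(\lambda)f(\lambda-\eta)$ acquires the multiplier of $\PP_{N+k+3}$ times $e^{-2i\delta}$, where
\[
\delta=2\eta+N\eta+\Big(\sum_ia_i-3\eta\Big)-2b_k-2k\eta=0 .
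\]
So $\ts(2\lambda,\eta)D_Kf$ is even and has the multipliers of $\PP_{N+K+3}$. By \eqref{shift}, its only possible poles are simple ones at half-periods. An even function with these multipliers has even order at each half-period, so there are no poles.

At $\lambda=\omega_j+\he$ we have $\A_k(-\lambda)=0$ and
\[
\frac{\theta(2\lambda+\eta)}{\theta(2\lambda)}=e^{-2i\nu_j\eta}\frac{\theta(2\eta)}{\theta(\eta)},\quad
\frac{\theta(b_k-\omega_j)}{\theta(b_k+\omega_j)}=s_je^{2i\nu_jb_k},\quad
f(\lambda-\eta)=e^{2i\nu_jk\eta}f(\lambda).
\]
With \eqref{special}, this shows that the numerator of $L_kf$ vanishes at the eight simple zeros of $\ts(2\lambda,\eta)\in\PP_4$. Finally, at $\lambda=r_K$ only the term in $f(\lambda+\eta)$ survives, and \eqref{shift} gives \eqref{D-r}.
\end{proof}

\subsection{Completeness}

We consider the equation
\begin{equation}\label{TQ}
\tau(\lambda)Q(\lambda)=\A_M(\lambda)Q(\lambda-\eta)+\A_M(-\lambda)Q(\lambda+\eta)+F(\lambda)\,Q(r_M),
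\end{equation}
for $\tau\in\fT$ and $Q\in\PP_M\setminus\{0\}$, in two cases.
\begin{itemize}
\item[(U)] \emph{Unconstrained case:} $M=N$, $X(b_N)X(b_{N+1})\ne0$, and
\[
F(\lambda)=\frac{g(-b_N)}{X(b_N)}\,\frac{\ts(2\lambda,\eta)\,X(\lambda+\he)\,X(\lambda-\he)}{\ts(\lambda,r_{N+1})}.
\]
\item[(C)] \emph{Constrained case:} $b_M=a_1$ for some $M\ge0$, and $F=0$.
\end{itemize}
Write $(-a_1,a_2,\dots,a_6)$ as the list of the $-\epsilon_\ell^\pm\alpha_\ell^\pm$, so that $\prod\epsilon_\ell^\pm=1$. Then (C) is the constraint $\sum\epsilon_\ell^\pm\alpha_\ell^\pm=(N-2M-1)\eta$ of \cite{NT24}. In that case $\A_M$ is their coefficient $\A_{\boldsymbol\varepsilon}$, and \eqref{TQ} is their homogeneous equation. If (C) holds for $(\boldsymbol a,M)$, it also holds for $(-\boldsymbol a,M')$ with $M'=N-1-M$, and $g_M(u)$ is then replaced by $g_M(-u)$. We call these the \emph{two sectors}; the second is empty if $M'<0$.

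In both cases \eqref{TQ} reads $\LL Q=0$, where
\[
\LL f=L_Mf-\frac{F(\lambda)}{\ts(2\lambda,\eta)}\,f(r_M).
\]
By Lemma~\ref{lem-D}, $\ts(\cdot,r_{M+1})\LL f$ lies in $\PP_{N+M}$ and vanishes at $r_{M+1}$. Hence
\begin{equation}\label{L-range}
\LL:\PP_M\to\PP_{N+M-1},\qquad \LL\big(\ts(\cdot,r_M)f\big)=D_Mf .
\end{equation}
A solution is \emph{admissible} if $X(u)$, $Q(u+\he)$ and $Q(u-\he)$ have no common zero. For $\xi=0$ this means $Q(\he)\neq0$.

\begin{theorem}\label{th-complete}
Let $\xi$ be arbitrary; in particular the chain may be homogeneous.
\begin{enumerate}
\item[(i)] In case (U), every eigenvalue of $\T$ satisfies \eqref{TQ} for some $Q$.
\item[(ii)] In case (C), every eigenvalue of $\T$ satisfies the homogeneous equation \eqref{TQ} for some $Q$, in at least one of the two sectors.
\item[(iii)] Conversely, if $\xi$ is regular or zero and $(\tau,Q)$ is an admissible solution of \eqref{TQ}, then $\tau$ is an eigenvalue of $\T$.
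\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i) and (ii)]
By continuity of the eigenvalues and compactness of the projective spaces of $Q$-functions, it suffices to treat regular $\xi$. For a site $n$, put
\[
t_n^0=\frac{\tau(\xi_n^{(0)})}{\mathsf c(\xi_n^{(0)})},\quad t_n^1=\frac{\tau(\xi_n^{(1)})}{\mathsf c(-\xi_n^{(1)})},\quad g_n^0=g_M(\xi_n),\quad g_n^1=g_M(-\xi_n),\quad f_n^h=f(\xi_n^{(h)}).
\]
Then $t_n^0t_n^1=g_n^0g_n^1\ne0$ by \eqref{qdet}. Since $\A_M(-\xi_n^{(0)})=\A_M(\xi_n^{(1)})=F(\xi_n^{(h)})=0$,
\begin{equation}\label{L-xi}
\begin{aligned}
\theta(2\xi_n)\theta(2\xi_n+2\eta)\,\LL f(\xi_n^{(0)})&=\mathsf c(\xi_n^{(0)})\,(t_n^0f_n^0-g_n^0f_n^1),\\
\theta(2\xi_n)\theta(2\xi_n-2\eta)\,\LL f(\xi_n^{(1)})&=\mathsf c(-\xi_n^{(1)})\,(t_n^1f_n^1-g_n^1f_n^0).
\end{aligned}
\end{equation}
Both right-hand sides are proportional to $U_n(f)=t_n^0f_n^0-g_n^0f_n^1$. Thus $\LL f$ vanishes at the $2N$ points $\xi_n^{(h)}$ whenever $f$ is in the kernel of $U=(U_n):\PP_M\to\mathbb C^N$. For $M\le N$ this forces $\LL f=0$, by \eqref{L-range}.

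If $M=N$, the kernel is nonzero by dimension, which proves (i). If $M\ge N$ in case (C), we also require $\LL f$ to vanish at $M-N$ further points, and conclude in the same way.

It remains to treat (C) with $0\le M\le N-1$. The corresponding map for the second sector is $\bar U_n(\bar f)=t_n^0\bar f_n^0-g_n^1\bar f_n^1$, defined on $\PP_{M'}$. For $f\in\PP_M$ and $\bar f\in\PP_{M'}$ we have $\bar f\LL f\in\PP_{2N-2}$. Hence
\[
\frac{\theta(2\lambda)\,\bar f(\lambda)\,\LL f(\lambda)}{X(\lambda+\he)\,X(\lambda-\he)}
\]
is an odd elliptic function. Its residues at opposite points are equal, and their total is zero. By \eqref{L-xi},
\[
0=\sum_{n}\frac{\bar f_n^0(t_n^0f_n^0-g_n^0f_n^1)+\bar f_n^1(t_n^1f_n^1-g_n^1f_n^0)}{\theta(2\xi_n)X'(\xi_n)}
=\sum_{n}\frac{U_n(f)\,\bar U_n(\bar f)}{t_n^0\,\theta(2\xi_n)X'(\xi_n)} .
\]
The images of $U$ and $\bar U$ are therefore orthogonal for a non-degenerate bilinear form on $\mathbb C^N$, and their ranks add up to at most $N$. But $\dim\PP_M+\dim\PP_{M'}=N+1$. One of the two maps has a nonzero kernel, which proves (ii).
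\end{proof}

Part (iii) and the next theorem are proved in section~\ref{sec-generic}.

\begin{theorem}\label{th-generic}
Consider one of the following settings, all the remaining parameters being generic:
\[
\text{(a) case (U)},\qquad\text{(b) case (U) with }\xi=0,\qquad\text{(c) case (C)}.
\]
Then $\T$ has $2^N$ distinct eigenvalues. For each of them the solution $Q$ of \eqref{TQ} is unique up to a factor, and it is admissible. In setting (c) the two sectors are disjoint, and the sector $M$ contains $\sum_{k\le M}\binom Nk$ eigenvalues.
\end{theorem}

\section{Scalar products: main results}\label{sec-main}

\subsection{Separate states}

Let $\xi$ be regular and fix a covector $\bra S$. Up to normalisation, the SoV covectors of \cite{MN19,NT24} are $\bra S\prod_n\T(\xi_n^{(1)})^{1-h_n}$, with $\mathbf h\in\{0,1\}^N$. To $P\in\PP_K$ we associate the separate state
\begin{equation}\label{sep}
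{}_K\bra P=\mathcal N_K\sum_{\mathbf h}V(\xi_1^{(h_1)},\dots,\xi_N^{(h_N)})\ \bra S\prod_{n=1}^NP(\xi_n^{(h_n)})\,w_{n,K}^{h_n}\,\T(\xi_n^{(1)})^{1-h_n},
\end{equation}
where
\[
w_{n,K}=\frac{\theta(2\xi_n-2\eta)}{\theta(2\xi_n+2\eta)}\,\A_K(\xi_n^{(0)}),\qquad \mathcal N_K=(-1)^{NK}\prod_n\theta(b_K+\xi_n).
\]
Up to a factor independent of $P$, this is the left separate state of \cite{NT24} for the choice $\A=\A_K$. In case (C) with $K=M$, it is thus their state ${}_{\boldsymbol\varepsilon}\bra P$. Our reference state is $\bra\Omega={}_0\bra1$.

\begin{rem}\label{rem-all}
No separate state is left out. The values $P(\xi_n^{(h)})$ are arbitrary for $K=2N-1$, and a change of the function $\A$ only rescales them. So every separate state has the form \eqref{sep} with $K=2N-1$. This includes the states ${}_{\boldsymbol\varepsilon}\bra P$ away from the constraint.
\end{rem}

\subsection{A determinant formula for all eigenstates}

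Let $P=\prod_{j=1}^K\ts(\cdot,p_j)$, and let $\{f_j\}$ be any basis of $\PP_{K-1}$. We define
\[
\Sl_K(\mathbf p;\tau)=\frac{\det_K[D_Kf_j(p_i)]}{\det_K[f_j(p_i)]},\qquad \Gamma_K=\prod_{k=0}^{K-1}g(-b_k).
\]
By Lemma~\ref{lem-D}, $\Sl_K$ is entire in $\mathbf p$. The basis $P_j=P/\ts(\cdot,p_j)$ gives
\begin{equation}\label{S-explicit}
\Sl_K(\mathbf p;\tau)=\prod_{i=1}^K\frac{\ts(p_i,r_K)}{\ts(2p_i,\eta)}\;
\det_K\Big[\delta_{ij}\tau(p_i)-\sum_{\sigma=\pm}\A_{K-1}(\sigma p_i)\frac{P_j(p_i-\sigma\eta)}{P_i(p_i)}\Big].
\end{equation}

\begin{theorem}\label{th-main}
For arbitrary boundary parameters, regular $\xi$, any $K\ge0$ and any $p_1,\dots,p_K$,
\begin{equation}\label{main-op}
\Gamma_K\ {}_K\bra P=\bra\Omega\,\Sl_K(\mathbf p;\T).
\end{equation}
In particular, for every eigenvector $\ket\tau$ with eigenvalue $\tau$,
\begin{equation}\label{main}
\Gamma_K\ {}_K\moy{P\,|\,\tau}=\moy{\Omega\,|\,\tau}\,\Sl_K(\mathbf p;\tau).
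\end{equation}
\end{theorem}

The factor $\Gamma_K$ vanishes only if $b_k\equiv a_i$ modulo $\Lambda$ for some $i$ and some $k<K$, that is, on a constraint of lower degree.

\begin{rem}\label{rem-hom}
The operator $\Sl_K(\mathbf p;\T)$ is entire in $\xi$. Therefore, if $\Gamma_K\neq0$, all the states ${}_K\bra P$ have a homogeneous limit as soon as $\bra\Omega$ has one. For non-regular $\xi$ we denote by ${}_K\bra P$ this limit, given by \eqref{main-op}.

Generically $\bra\Omega$ can even be prescribed freely. Indeed $\bra\Omega=\bra S\mathcal E$ for an explicit $\mathcal E\in\mathcal A$. If the SoV covectors form a basis and $\Gamma_{2N-1}\ne0$, then Remark~\ref{rem-all} and \eqref{main-op} give $\bra\Omega\mathcal A=\mathcal H^*$, so that $\mathcal E$ is invertible.
\end{rem}

\subsection{Slavnov and Gaudin determinants}

Consider case (U) or (C), and let $Q=\prod_{j=1}^M\ts(\cdot,q_j)$. Denote by $Y(\lambda;\mathbf q)$ the right-hand side of \eqref{TQ}, and put $\tau_Q=Y/Q$. The Bethe equations are $Y(q_i;\mathbf q)=0$. When $Q$ solves \eqref{TQ}, we set
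\begin{equation}\label{def-J}
\mathcal J(\mathbf p)=\frac{\det_M\big[Q(p_i)\,\partial_{q_j}\tau_Q(p_i)\big]}{V(\mathbf p)\prod_i\ts(2p_i,\eta)} .
\end{equation}
At $\mathbf p=\mathbf q$, the matrix in \eqref{def-J} becomes the Gaudin matrix, that is, the Jacobian matrix of the map $\mathbf q\mapsto(Y(q_i;\mathbf q))_i$. Some statements use the non-resonance condition
\begin{equation}\label{NR}
\Gamma_M\prod_{k=1}^MX(b_k)\ne0,
\end{equation}
which holds generically in the three settings of Theorem~\ref{th-generic}.

\begin{theorem}\label{th-Slavnov}
In case (U) or (C), let $\ket\tau$ be an eigenvector, let $Q$ solve \eqref{TQ} for its eigenvalue, and let $P=\prod_{j=1}^M\ts(\cdot,p_j)$.
\begin{enumerate}
\item[(i)] If $\xi$ is regular, then
\begin{equation}\label{ratio}
{}_M\moy{P\,|\,\tau}\,\mathcal J(\mathbf q)={}_M\moy{Q\,|\,\tau}\,\mathcal J(\mathbf p).
\end{equation}
\item[(ii)] For any $\xi$, if \eqref{NR} holds and $Q$ has simple zeros, then
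\begin{equation}\label{Slavnov}
{}_M\moy{P\,|\,\tau}=\moy{\Omega\,|\,\tau}\,\frac{(-1)^{M(M+1)/2}\,Q(r_M)}{\Gamma_M\,V(\mathbf q)\prod_j\theta'(0)\theta(2q_j)}\ \mathcal J(\mathbf p).
\end{equation}
\item[(iii)] In the settings of Theorem~\ref{th-generic}, $\Sl_M(\mathbf q;\tau)\neq0$, and ${}_M\bra Q$ is a left eigenvector with eigenvalue $\tau$. Moreover ${}_M\moy{Q\,|\,\tau}\ne0$ for generic $\bra S$, or for generic $\bra\Omega$ in setting (b).
\end{enumerate}
\end{theorem}

In case (C), \eqref{ratio} is Theorem~4.1 of \cite{NT24}. By Theorem~\ref{th-complete}, it now reaches every eigenstate through one of the two sectors. In case (U) it reaches every eigenstate without the constraint. For multiple Bethe roots, \eqref{main} is the confluent form of \eqref{Slavnov}.

\section{Details of the proofs}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{th-main}}

Let $\{\Theta_j\}$ be a basis of $\PP_{N-1}$. For a function $G$, put
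\[
\ell_n(G)=\T(\xi_n^{(1)})\,G(\xi_n^{(0)})+w_{n,K}\,G(\xi_n^{(1)}).
\]
By multilinearity, and up to a constant depending only on the basis,
\begin{equation}\label{sep-det}
{}_K\bra P=\mathcal N_K\,\bra S\det_N[\ell_n(P\Theta_j)] .
\end{equation}
Evaluating $L_K[\T]f$ as in \eqref{L-xi} and using \eqref{qdet}, we find
\[
\theta(2\xi_n)\theta(2\xi_n+2\eta)\,\ell_n(L_K[\T]f)=\big(\T(\xi_n^{(1)})\T(\xi_n^{(0)})-\Delta(\xi_n)\big)f(\xi_n^{(0)})=0 .
\]
So the forms $\ell_n$ annihilate the image of $D_K[\T]$. For $K=M$ they also annihilate that of $\LL[\T]$.

\begin{lemma}\label{lem-exchange}
Let $G_1,\dots,G_K\in\PP_{N+K-1}\otimes\mathcal A$ be annihilated by all the $\ell_n$, and let $\mathcal G(\mathbf p)=\det[G_j(p_i)]/V(\mathbf p)$. If $P$ and $\tilde P$ have roots $\mathbf p$ and $\tilde{\mathbf p}$, then
\[
{}_K\bra P\,\mathcal G(\tilde{\mathbf p})={}_K\bra{\tilde P}\,\mathcal G(\mathbf p).
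\]
\end{lemma}

\begin{proof}
In a basis of $\PP_{N+K-1}$, let $m$, $\tilde m$ and $G$ be the matrices with columns $P\Theta_j$, $\tilde P\Theta_j$ and $G_j$. Let $\ell$ be the matrix with rows $\ell_n$.

We compute $\det(m\ G)$ by evaluating its columns at $\mathbf p$ and at $N$ further points $\mathbf z$. The resulting matrix is block triangular, and $V(\mathbf p,\mathbf z)=V(\mathbf p)V(\mathbf z)\prod_nP(z_n)$. Hence
\begin{equation}\label{resultant}
\det(m\ G)=C\,\mathcal G(\mathbf p),
\end{equation}
where $C\ne0$ depends only on the bases. Since $\ell G=0$ and $\mathcal A$ is commutative, a row operation gives
\[
\det\begin{pmatrix}m&G&\tilde m\\0&0&\ell\tilde m\end{pmatrix}=\det\begin{pmatrix}m&G&\tilde m\\-\ell m&0&0\end{pmatrix}.
\]
Exchanging the outer block columns on the right yields
\[
\det(m\ G)\det(\ell\tilde m)=\det(\tilde m\ G)\det(\ell m).
\]
With \eqref{sep-det} and \eqref{resultant}, this is the claim.
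\end{proof}

We take $G_j=D_K[\T]f_j$ and $\tilde{\mathbf p}=\mathbf r=(r_1,\dots,r_K)$. Both factors which depend on $\mathbf r$ can be computed by induction on $K$.

By \eqref{shift}, $w_{n,K}\ts(\xi_n^{(1)},r_K)=w_{n,K-1}\ts(\xi_n^{(0)},r_K)$. Also $\ts(\xi_n^{(0)},r_K)=\theta(\xi_n-b_K)\theta(\xi_n+b_{K-1})$. So for $P'\in\PP_{K-1}$ we have ${}_K\bra{\ts(\cdot,r_K)P'}=X(b_K)\,{}_{K-1}\bra{P'}$, and therefore
\begin{equation}\label{string-state}
{}_K\bra{\tilde P}=\prod_{k=1}^KX(b_k)\ \bra\Omega .
\end{equation}

Next let $\mathbf p'=(p_1,\dots,p_{K-1})$ be generic. Choose $f_j=\ts(\cdot,r_{K-1})f'_j$ for $j<K$, where $\{f_j'\}$ is a basis of $\PP_{K-2}$, and choose $f_K$ with $f_K(r_{K-1})=1$. By \eqref{def-D}, $D_Kf_j=\ts(\cdot,r_K)D_{K-1}f_j'$ for $j<K$. At the point $(\mathbf p',r_K)$, \eqref{D-r} then gives
\[
\det[D_Kf_j(p_i)]=g(-b_{K-1})X(b_K)\prod_{i<K}\ts(p_i,r_K)\ \det[D_{K-1}f'_j(p_i)].
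\]
The denominator of $\Sl_K$ is $\det[f_j'(p_i)]\prod_{i<K}\ts(p_i,p_K)$. Indeed both are multiples of $V(\mathbf p)$, and they agree at $p_K=r_{K-1}$. Thus
\[
\Sl_K(\mathbf p',r_K)=g(-b_{K-1})X(b_K)\,\Sl_{K-1}(\mathbf p').
\]
For $\T$, and equally for any $\tau\in\fT$ and any $\xi$, we obtain
\begin{equation}\label{string-det}
\Sl_K(\mathbf r)=\Gamma_K\prod_{k=1}^KX(b_k).
\end{equation}
Lemma~\ref{lem-exchange}, \eqref{string-state} and \eqref{string-det} give \eqref{main-op}. \qed

\medskip
We record a consequence. Under \eqref{NR}, \eqref{string-det} shows that $D_M[\tau]$ is injective. By \eqref{L-range}, every solution of \eqref{TQ} then has $Q(r_M)\ne0$. In particular, for given $\tau$ the solution is unique up to a factor.

\subsection{Proof of Theorem~\ref{th-complete}(iii) and of Theorem~\ref{th-generic}}\label{sec-generic}

Each failure considered below occurs on an analytic set of parameters. Such failures are a multiple eigenvalue, a non-admissible $Q$, or an eigenvalue lying in both sectors. For the last two, this follows from Remmert's proper mapping theorem, since the eigenvector and the $Q$-functions range over projective spaces. The parameter spaces are connected, so it suffices in each case to exhibit one point without failure.

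\paragraph{Setting (c).}
Fix $\omega$ and generic $a_2,\dots,a_6,\xi$. Let $\eta\to0$, with $a_1$ given by the constraint. The limit $\tilde g$ of $g_M$ satisfies $\tilde g(\xi_n)\ne\tilde g(-\xi_n)$. Now $R(\lambda)\to\theta(\lambda)\mathbb I$, while $R(0)$ is $\theta(\eta)$ times the permutation. Hence
\[
\T(\lambda)\to X(\lambda)\tr[K^+(\lambda)K^-(\lambda)],\qquad
\frac{\T(\xi_n^{(0)})}{\mathsf c(\xi_n^{(0)})}\to\big(K^-(\xi_n)K^+(\xi_n)\big)_n ,
\]
where the last matrix acts on site $n$. The limit of \eqref{TQ}, in either sector, gives $\tr[K^+K^-]=\tilde g(\lambda)+\tilde g(-\lambda)$. The determinant of $K^+K^-$ is $\tilde g(\lambda)\tilde g(-\lambda)$.

So for small $\eta$ there are $2^N$ distinct eigenvalues, labelled by the limits $t_n^0\to\mu_n\in\{\tilde g(\xi_n),\tilde g(-\xi_n)\}$. By \eqref{qdet}, each $\T(\xi_n^{(1)})$ tends, after normalisation, to a non-scalar matrix on site $n$. So the SoV covectors form a basis for a suitable product covector $\bra S$. These two properties thus hold generically, with or without the constraint.

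Suppose that $\tau$ lies in the sector $M$ along a sequence $\eta\to0$. After normalisation and extraction, $Q\to Q_0\ne0$. By \eqref{TQ},
\[
\frac{\tau(\lambda)-\A_M(\lambda)-\A_M(-\lambda)}{\eta}\longrightarrow-X(\lambda)\big(\tilde g(\lambda)-\tilde g(-\lambda)\big)\frac{Q_0'(\lambda)}{Q_0(\lambda)}
\]
uniformly on a small circle around $\xi_n$. The left-hand side is holomorphic in the disc, so it converges there too. Its value at $\xi_n^{(0)}$ tends to $X'(\xi_n)(\mu_n-\tilde g(\xi_n))$. Hence the order of $Q_0$ at $\xi_n$ is $0$ if $\mu_n=\tilde g(\xi_n)$, and $1$ otherwise.

It follows that $Q$ has at most one zero near each $\xi_n$, so it is admissible. Also, the number $k$ of sites with $\mu_n=\tilde g(-\xi_n)$ is at most $M$. In the second sector the same argument gives $N-k\le M'$, that is $k>M$. Together with Theorem~\ref{th-complete}(ii), this proves disjointness and the count for small $\eta$. Each sector is closed under limits, so the count is constant on the connected set where the spectrum is simple and the sectors are disjoint. Uniqueness of $Q$ follows from \eqref{NR}.

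\paragraph{The converse.}
For $\tau\in\fT$, put $E(u)=\tau(\he+u)\tau(\he-u)-\Delta(u)$. This function is even and vanishes at $u=0$. Consider the system
\begin{equation}\label{system}
E(\xi_n)=0\ \text{ for all }n\quad(\xi\text{ regular}),\qquad E(u)=O(u^{2N+2})\quad(\xi=0).
\end{equation}
It consists of $N$ quadratic equations on $\fT$. Near $\xi=0$, both versions state that the remainder of $E(u)/u^2$ modulo $\prod_n(u^2-\xi_n^2)$ vanishes. The system therefore varies holomorphically with the parameters, and all eigenvalues satisfy it.

It has no solution at infinity. Such a solution would be a nonzero $s\in\PP_{N-1}$ with $s(\xi_n^{(0)})s(\xi_n^{(1)})=0$ for all $n$, or with a zero of order $N$ at $\he$, and neither exists. By B\'ezout's theorem there are $2^N$ solutions counted with multiplicity. Each is isolated, and so persists under small changes of the parameters. At nearby generic parameters the $2^N$ distinct eigenvalues exhaust the solutions. Passing to the limit, \emph{every solution of \eqref{system} is an eigenvalue}.

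Now let $(\tau,Q)$ be an admissible solution of \eqref{TQ}. For regular $\xi$, \eqref{L-xi} gives $t_n^0t_n^1=g_n^0g_n^1$, which is \eqref{system}. For $\xi=0$, \eqref{TQ} gives
\begin{equation}\label{local}
\tau(\he+u)\,Q(\he+u)=\A_M(\he+u)\,Q(\he-u)+O(u^{2N+1}).
\end{equation}
Multiplying \eqref{local} by its image under $u\to-u$ gives $E(u)=O(u^{2N+1})$, hence \eqref{system} by parity. This proves Theorem~\ref{th-complete}(iii).

\paragraph{Settings (a) and (b).}
In the appendix we find an open set of parameters with $\xi=0$ on which \eqref{system} has $2^N$ distinct solutions, and on which \eqref{local} with $Q\neq0$ forces $Q(\he)\ne0$. These solutions are eigenvalues, which proves (b). Both simplicity and admissibility persist for small $\xi$, which proves (a). Uniqueness again follows from \eqref{NR}. \qed

\subsection{Proof of Theorem~\ref{th-Slavnov}}

The function $Y$ is linear in $Q$. Differentiating $\tau_QQ=Y$ therefore gives
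\begin{equation}\label{derivative}
Q(\lambda)\,\partial_{q_j}\tau_Q(\lambda)=-\ts(2\lambda,\eta)\,\LL[\tau]\big(\partial_{q_j}Q\big)(\lambda).
\end{equation}
For (i), we apply Lemma~\ref{lem-exchange} with $G_j=-\LL[\T]\partial_{q_j}Q$ and $\tilde P=Q$, and act on $\ket\tau$.

For (ii), let $Q_j=Q/\ts(\cdot,q_j)$. Since $Q(r_M)\ne0$, for some constant $\gamma_j$ we have
\[
\partial_{q_j}Q=\gamma_jQ-\frac{\theta'(0)\theta(2q_j)}{\ts(q_j,r_M)}\,\ts(\cdot,r_M)\,Q_j .
\]
Here the second coefficient is found by dividing by $Q_j$ and setting $\lambda=q_j$. By \eqref{L-range}, \eqref{derivative} becomes
\[
Q(p_i)\,\partial_{q_j}\tau_Q(p_i)=\frac{\theta'(0)\theta(2q_j)}{\ts(q_j,r_M)}\,\ts(2p_i,\eta)\,D_MQ_j(p_i).
\]
We insert this in \eqref{main} with the basis $f_j=Q_j$. The identities
\[
\det[Q_j(p_i)]=(-1)^{M(M-1)/2}V(\mathbf p)V(\mathbf q),\qquad \prod_j\ts(q_j,r_M)=(-1)^MQ(r_M)
\]
then give \eqref{Slavnov}.

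For (iii), note that by \eqref{resultant}, $\Sl_M(\mathbf q;\tau)=0$ exactly when $Qs+D_Mf=0$ for some nonzero pair $(s,f)\in\PP_{N-1}\times\PP_{M-1}$. Given such a pair, the functions
\[
\tau+\epsilon\,\ts(2\lambda,\eta)\,s,\qquad Q+\epsilon\,\ts(\cdot,r_M)\,f
\]
solve \eqref{TQ} modulo $\epsilon^2$. As $Q$ is admissible, the first solves \eqref{system} modulo $\epsilon^2$, by the computation above. But the $2^N$ solutions of \eqref{system} are distinct, hence of multiplicity one. So $s=0$, and then $f=0$ because $D_M$ is injective. This contradiction shows that $\Sl_M(\mathbf q;\tau)\ne0$.

In settings (a) and (c), let $s=(\T-\tau)/\ts(2\lambda,\eta)\in\PP_{N-1}\otimes\mathcal A$. Then $Qs=\LL[\T]Q$ is annihilated by all the $\ell_n$. Cramer's rule and \eqref{sep-det} give ${}_M\bra Q(\T-\tau)=0$. The covector ${}_M\bra Q$ is nonzero, since $Q$ is admissible and the SoV covectors form a basis. As the spectrum is simple, ${}_M\moy{Q\,|\,\tau}\neq0$.

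In setting (b), let $\tau'\ne\tau$ be another eigenvalue, with solution $\hat Q$. Choose $\gamma$ and $f$ such that $Q-\gamma\hat Q=\ts(\cdot,r_N)f$. Then
\[
Q\,\frac{\tau'-\tau}{\ts(2\lambda,\eta)}=\LL[\tau']Q=D_N[\tau']f,
\]
so $\Sl_N(\mathbf q;\tau')=0$. Thus $\Sl_N(\mathbf q;\T)$ is a nonzero multiple of the spectral projector associated with $\tau$, and \eqref{main-op} concludes the proof. \qed

\section{Conclusion}

We have expressed the separate states of the open XYZ chain through the operator determinant \eqref{main-op}. Together with the $TQ$-equation \eqref{TQ}, this extends the Slavnov formula of \cite{NT24} to unconstrained boundary fields and to all eigenstates. For the homogeneous chain with generic parameters, the eigenstates correspond bijectively to the solutions of \eqref{TQ} with $Q(\he)\ne0$, and their norms do not vanish. Under the constraint, the two homogeneous equations give all the eigenvalues, for any inhomogeneities.

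Some questions are not settled here. For the homogeneous chain \emph{with} the constraint, we have proved completeness but not generic simplicity or admissibility. The overlap $\moy{\Omega\,|\,\tau}$ serves as our normalisation of the eigenvector, and we have not evaluated it in other normalisations. Finally, we have not computed the action of local operators on the states \eqref{sep}, which correlation functions would require.

\appendix
\section{The trigonometric limit}

Let $\xi=0$ and $M=N$. We need the following property: \eqref{system} has $2^N$ distinct isolated solutions, and for each of them every nonzero $Q\in\PP_N$ satisfying \eqref{local} has $Q(\he)\ne0$.

This property involves only finitely many Taylor coefficients at $\lambda=\he$ of $\A_N$ and of the elements of $\fT$ and $\PP_N$. It is stable under small changes of them. Indeed, by B\'ezout's theorem the $2^N$ solutions are simple and there are no others, and the condition on $Q$ is open by compactness. It therefore suffices to check it after two successive limits.

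\paragraph{The XXZ limit.}
Fix $\eta$ with $\sin2\eta\ne0$. Since $\fT$ and $\A_N$ depend on the boundaries only through $\boldsymbol a$, we may assume that $(a_5,a_6)=(\alpha_3^+,\alpha_3^-)$. Put $\alpha_3^\pm=\frac{\pi\omega}2+\beta_\pm$, and let $\Im\omega\to\infty$ with $a_1,\dots,a_4,\beta_\pm$ fixed. Then $R/(2e^{i\pi\omega/4})$ tends to the six-vertex matrix, and
\[
K^\pm\to\cos\lambda-i\cot\alpha^\pm_1\cot\alpha^\pm_2\sin\lambda\,\sigma^z+\frac{\sin2\lambda\,(\sin\beta_\pm\,\sigma^x-\cos\beta_\pm\,\sigma^y)}{2\sin\alpha^\pm_1\sin\alpha^\pm_2}.
\]
The difference $b_N-\frac{\pi\omega}2$ stays fixed, so $g_N(u)\to\prod_{i\le4}\sin(a_i+u)/\sin a_i$.

The space $\PP_m$ becomes that of polynomials of degree at most $m$ in $z=\sin(\lambda-\he)\sin(\lambda+\he)$. Write $\fT=2^{-N}\tr\T+\ts(2\lambda,\eta)\PP_{N-1}$. After rescaling, $\fT$ then becomes the set of functions
\[
\tau=\tau_0+\tau_1z+z(\cos\eta-z)\big(\kappa z^N+s(z)\big),\qquad\deg s<N.
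\]
Here \eqref{special} gives $\tau_0=2\cos\eta\,\sin^{2N}\eta$, and shows that $\tau_1$ is an affine function of $\prod_{i\le4}\cot a_i$ with coefficients depending only on $\eta$ and $N$. The leading term comes from the off-diagonal parts of $K^\pm$:
\[
\kappa=-\frac{2\cos(\beta_+-\beta_-)}{\prod_{i\le4}\sin a_i}.
\]

\paragraph{A scaling limit.}
Fix $t\ne0$, and put $u=\epsilon v$ and $a_1=\epsilon/t$. Choose $\beta_+$ so that $\kappa\cos\eta\,(\epsilon\sin\eta)^{N+1}=\tau_0$. As $\epsilon\to0$, we have $z/(\epsilon\sin\eta)\to v$ and $\A_N(\he+u)/\tau_0\to1+tv$. After rescaling the coefficients of $s$, the functions $\tau/\tau_0$ tend to the polynomials
\[
T(v)=1+T_1v+\dots+T_Nv^N+v^{N+1},
\]
with arbitrary $T_1,\dots,T_N$. The system \eqref{system} becomes
\[
T(v)\,T(-v)=1-t^2v^2+(-1)^{N+1}v^{2N+2}.
\]
(At $t=0$, such relations also present the quantum cohomology of the Lagrangian Grassmannian \cite{KT03}.)

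For small $t$, the right-hand side has $N+1$ pairs of opposite simple roots. A solution picks one root from each pair, and the condition $T(0)=1$ keeps half of the choices. This gives $2^N$ distinct solutions, which are holomorphic functions of $t^2$ near $t=0$.

The relation \eqref{local} becomes
\[
T(v)\,\mathsf Q(v)-(1+tv)\,\mathsf Q(-v)=C\,v^{2N+1},\qquad \deg\mathsf Q\le N .
\]
By comparing degrees, $C=0$ forces $\mathsf Q=0$. So the solution is unique up to a factor, and substitution shows that it is $\mathsf Q(v)=(T(-v)-1-tv)/v$. Its value at the origin is $-T_1-t$. Since $T_1$ is an even function of $t$, this is nonzero for all small $t\neq0$. The required property follows.

\paragraph{Consequences for the XXZ chain.}
The $2^N$ solutions found in the XXZ limit are limits of XYZ eigenvalues. Hence the homogeneous open XXZ chain with $\sin2\eta\ne0$ and generic boundary fields has a simple transfer matrix spectrum. This was assumed on numerical grounds in \cite{BBR26}.

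If instead $\alpha_3^+$ and $\alpha_3^-$ enter the constraint with opposite signs, the constraint is preserved as $\Im\omega\to\infty$ and becomes that of \cite{NR}. By continuity of the eigenvalues, Theorem~\ref{th-complete}(ii) passes to the limit. Every XXZ eigenvalue then satisfies one of the two homogeneous $TQ$-equations, with a nonzero polynomial $Q$ in $z$ of degree at most $M$ or $M'$ respectively. A lower degree corresponds to Bethe roots at infinity.

\end{document}
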